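\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newcommand\K{{\cal K}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hbox{}\hfill $\Box$\vskip 2mm}
\newcommand\pf{\noindent{\bf Proof.}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{The exact domination number of the graph defined by levels $k$ and $2$ of the $n$-cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_{k,\ell}$ be the inclusion graph between the $k$-element and the $\ell$-element subsets of an $n$-element set. Balogh, Katona, Linz and Tuza found the domination number $\gamma(G_{k,2})$ for fixed $k$ up to an error of $o(n^2)$, and Kalinowski and Leck found its exact value for $k=3$. We determine $\gamma(G_{k,2})$ exactly for every $k\ge4$ and all sufficiently large $n$, and we describe the pairs in a minimum dominating set. The formula is a lower bound as soon as $n\ge Ck^2$, for an absolute constant $C$. We also extend the asymptotic result to all $k=k(n)$ with $n/k\to\infty$.
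\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. For $n>k>\ell\ge1$, the bipartite graph $G_{k,\ell}$ has the levels $\binom{[n]}{k}$ and $\binom{[n]}{\ell}$ of the $n$-cube as its vertex classes, and its edges are the containments. A set of vertices is {\it dominating} if every vertex outside it has a neighbour in it. The minimum size of such a set in a graph $G$ is the {\it domination number} $\gamma(G)$.

Badakhshian, Katona and Tuza \cite{BKT} showed that $\gamma(G_{k,1})=n-k+1$ and conjectured an asymptotic formula for $\gamma(G_{k,2})$. Their conjecture was proved by Balogh, Katona, Linz and Tuza.

\begin{thm}\label{old} {\rm\cite{BKLT}}
If\/ $k\ge3$ is fixed, then\/ $\gamma(G_{k,2})=\frac{k+3}{2(k^2-1)}n^2+o(n^2)$.
\end{thm}

Kalinowski and Leck, building on \cite{GHKLR}, then settled the case $k=3$.

\begin{thm}\label{three} {\rm\cite{KL}}
$\gamma(G_{3,2})=\binom n2-\left\lfloor\frac{(n+1)^2}{8}\right\rfloor$.
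\end{thm}

For $k\ge4$, Theorem \ref{old} is the best estimate we know of. Our main result gives the exact value in all these cases when $n$ is large. Let $T(n,r)$ be the Tur\'an graph, that is, the complete $r$-partite graph on $[n]$ whose class sizes differ by at most one, and let $t(n,r)$ be its number of edges.

\begin{thm}\label{main}
Let\/ $k\ge4$. Write\/ $n=(k-1)q+s$ with\/ $0\le s\le k-2$, put\/ $s'=\max\{s-1,0\}$, and define
\[
f(n,k)=(k-1)\binom q2+sq+q^2-\left\lfloor\frac{q(q-s)+2}{k+1}\right\rfloor-\left\lfloor\frac{q(q-s)-s'}{k+1}\right\rfloor .
\]
{\rm (a)} There is an\/ $n_0(k)$ such that\/ $\gamma(G_{k,2})=f(n,k)$ for all\/ $n\ge n_0(k)$.

\noindent{\rm (b)} There is an absolute constant\/ $C$ such that\/ $\gamma(G_{k,2})\ge f(n,k)$ for all\/ $n\ge Ck^2$. In this range, the pairs not belonging to a dominating set of size\/ $f(n,k)$ form a\/ $(k-1)$-partite graph with\/ $t(n,k-1)$ or\/ $t(n,k-1)-1$ edges.
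\end{thm}

In particular, for fixed $k\ge4$,
\[
\gamma(G_{k,2})=\frac{k+3}{2(k^2-1)}\,n^2-\frac n2+O(1),
\]
whereas the linear term for $k=3$ is $-3n/4$. For $k=4$ and large $n$ the formula reduces to $\gamma(G_{4,2})=\binom n2-\left\lfloor\frac45\lfloor n^2/3\rfloor\right\rfloor$.

Our second result removes from Theorem \ref{old} the assumption that $k$ is fixed.

\begin{thm}\label{grow}
For all\/ $n>k\ge3$ we have\/ $\gamma(G_{k,2})=\binom n2-t(n,k-1)+\Theta(n^2/k^2)$, with absolute implied constants. If\/ $k=k(n)\ge3$ and\/ $n/k\to\infty$, then
\[
\gamma(G_{k,2})=\binom n2-t(n,k-1)+(1+o(1))\frac{n^2}{k^2-1}.
\]
\end{thm}

The upper bound in Theorem \ref{main} is proved in Section 2. We use the configuration of \cite{BKT,BKLT}, namely $k-1$ disjoint cliques together with a covering of the remaining pairs, and we obtain an optimal covering from a decomposition theorem of Keevash \cite{K1,K2}. The lower bound is proved in Section 3. There the stability theorem of \cite{BBCLMS} takes the place of the Removal Lemma used in \cite{BKLT}, and a rounding argument gives the exact value. Theorem \ref{grow} is proved in Section 4. We do not settle the conjecture of \cite{BKLT} for $\ell>2$; Section 5 describes an obstacle to it.

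\section{The upper bound}

Throughout Sections 2--4 we write
\[
r=k-1,\qquad t=t(n,r),\qquad m=\binom k2-1=\frac{(r-1)(r+2)}2 .
\]
Let $E\subset\binom{[n]}2$ and $\K\subset\binom{[n]}k$, and let $F$ be the graph on $[n]$ formed by the pairs not in $E$. Then $E\cup\K$ is dominating exactly when

\vskip 1mm
(i) the vertex set of every $K_k$ in $F$ belongs to $\K$, and

(ii) every edge of $F$ lies in a member of $\K$.
\vskip 1mm

\noindent With $d=t-e(F)$, its size is
\begin{equation}\label{size}
|E|+|\K|=\binom n2-t+d+|\K|.
\end{equation}

In this section and the next, $r\ge3$. The classes of $T(n,r)$ are $V_1,\ldots,V_r$, of sizes $n_i=q+\eps_i$, where $\eps_i=1$ for $i\le s$ and $\eps_i=0$ otherwise. Then
\begin{equation}\label{tur}
t=\binom r2q^2+(r-1)sq+\binom s2,\qquad
0\le\Big(1-\frac1r\Big)\frac{n^2}2-t=\frac{s(r-s)}{2r}\le\frac r8 .
\end{equation}
Put
\[
N=q(q-s),\qquad
\sigma=\left\lfloor\frac{N+2}{r+2}\right\rfloor+\left\lfloor\frac{N-s'}{r+2}\right\rfloor,\qquad
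b=q^2-\sigma .
\]
Since $\binom n2-t=r\binom q2+sq$, we have $f(n,k)=\binom n2-t+b$. So, by (\ref{size}), our aim is to show that the minimum of $d+|\K|$ is $b$.

It is convenient to describe $\sigma$ in another way. Define a function $\theta$ on the integers by
\[
\theta(2y)=(r+2)y+s',\qquad \theta(2y+1)=(r+2)y+r .
\]
It is strictly increasing, because $0\le s'\le r-2$. Let $y_0$ and $y_1$ be the largest integers with $\theta(2y_0)\le N$ and $\theta(2y_1+1)\le N$. Then $y_1\in\{y_0-1,y_0\}$ and $\sigma=y_0+y_1+1$. Hence
\begin{equation}\label{theta}
\theta(\sigma)\le N<\theta(\sigma+1).
\end{equation}

\begin{lem}\label{arith}
We have\/ $0\le mb-t\le(r-1)^2<2(m-1)$.
\end{lem}

\pf Put $z=N-(r+2)\sigma/2$. By (\ref{tur}), $mb-t=(r-1)z-\binom s2$. By (\ref{theta}),
\[
s'\le z\le r-1\ \mbox{ if $\sigma$ is even},\qquad
\frac r2-1\le z\le\frac r2+s'\ \mbox{ if $\sigma$ is odd}.
\]
The first two inequalities of the lemma follow, because both $\binom s2$ and
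$(r-1)s'-\binom s2=\sum_{i=1}^{s'}(r-1-i)$ lie between $0$ and $\binom{r-1}2$. The last one holds since $(r-1)^2=2m-3(r-1)$. \qed

Call a $k$-set a {\it block of type $i$} if it has two points in $V_i$ and one point in each other class. If we take $a_i$ blocks of type $i$ for every $i$, and $a=\sum a_i$, then these blocks contain $a+a_i+a_j$ pairs between $V_i$ and $V_j$, counted with multiplicity. We first decide how many blocks of each type to use.

\begin{lem}\label{numbers}
There are integers\/ $b_1,\ldots,b_r$ with sum\/ $b$ such that, for all\/ $i\ne j$, we have\/ $|b_i-b_j|\le q+r+2$ and
\[
0\le w_{ij}:=b+b_i+b_j-n_in_j\le r+3 .
\]
\end{lem}

\pf If $\sigma=2y$, let $x_i=y+1$ for $i\le s'$ and $x_i=y$ otherwise. If $\sigma=2y+1$, let $x_i=y+1$ for $i<r$ and $x_r=y$; note that $\eps_r=0$. In both cases
\[
\sigma+\eps_i\eps_j\le x_i+x_j\le\sigma+2\quad(i\ne j),\qquad \sum_i x_i=\theta(\sigma)-\sigma .
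\]
Now increase $x_1$ by $N-\theta(\sigma)$, which is between $0$ and $r+1$ by (\ref{theta}). Put $b_i=x_i+\eps_iq$. Then $\sum b_i=N-\sigma+sq=b$ and $w_{ij}=x_i+x_j-\sigma-\eps_i\eps_j$, and the required bounds follow. \qed

We need the following special case of \cite[Theorem 3.2]{K2}, which comes from \cite[Theorem 7.8]{K1}. Conditions (A) and (B) are the divisibility conditions of that theorem, and our degree assumption implies its typicality hypothesis.

\begin{thm}\label{keevash} {\rm\cite{K1,K2}}
Let\/ $H$ be an\/ $r$-partite graph with classes\/ $P_1,\ldots,P_r$ and with at least one edge between any two classes. There are\/ $\delta>0$ and\/ $n^*$ such that the following holds for\/ $n\ge n^*$. Let\/ $G$ be obtained from\/ $T(n,r)$ by deleting at most\/ $\delta n$ edges at each vertex. Suppose that

{\rm (A)} the vector\/ $(e_G(V_i,V_j))_{i<j}$ is an integer multiple of\/ $(e_H(P_i,P_j))_{i<j}$, and

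{\rm (B)} for every\/ $i$ and every\/ $v\in V_i$, the degree vector\/ $(d_G(v,V_j))_{j\ne i}$ is an integer combination of the vectors\/ $(d_H(u,P_j))_{j\ne i}$,\/ $u\in P_i$.

\noindent Then the edges of\/ $G$ can be partitioned into copies of\/ $H$, each having\/ $P_i$ inside\/ $V_i$ for all\/ $i$.
\end{thm}

\begin{prop}\label{cover}
For fixed\/ $k\ge4$ and large\/ $n$, the edges of\/ $T(n,r)$ can be covered by\/ $b$ blocks.
\end{prop}

\pf The plan is to place a few blocks by hand so that the remaining graph can be decomposed, as in the work of Caro and Yuster \cite{CY} on coverings of $K_n$. Implied constants in this proof depend on $k$.

Let $H$ be the subgraph of $T(n,r)$ formed by $r$ vertex-disjoint blocks, one of each type, keeping only the edges inside the blocks. Let $P_i=V(H)\cap V_i$. There are $r+2$ edges of $H$ between any two classes. A vertex of $P_i$ in the block of type $i$ has the all-one degree vector ${\bf 1}$. The vertex of $P_i$ in the block of type $j\ne i$ has degree vector ${\bf 1}+{\bf e}_j$, where ${\bf e}_j$ is the unit vector. These vectors generate $\mathbb Z^{r-1}$, so condition (B) holds for every $G$.

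Take the numbers $b_i$ from Lemma \ref{numbers}, and put
\[
h=\min_i b_i-(r+3),\qquad a_i=b_i-h,\qquad a=\sum_i a_i=b-rh .
\]
Then $h>0$ for large $n$, and $r+3\le a_i=O(n)$.

Choose $a_i$ blocks of type $i$ for every $i$, so that any two share at most one point and every point is in at most $\sqrt n+1$ of them. This can be done greedily. At any time only $O(\sqrt n)$ points lie in $\sqrt n$ or more blocks, and we avoid these. We select the points of a new block one at a time, and each selected point excludes only the $O(\sqrt n)$ points that already share a block with it.

Delete from $T(n,r)$ all edges lying in the chosen blocks. Between $V_i$ and $V_j$ this removes $a+a_i+a_j\ge w_{ij}$ edges. Put $w_{ij}$ of them back, for every $i<j$, and call the resulting graph $G$. It misses $O(\sqrt n)$ edges of $T(n,r)$ at each vertex, and
\[
e_G(V_i,V_j)=n_in_j-(a+a_i+a_j)+w_{ij}=(b-a)+(b_i-a_i)+(b_j-a_j)=(r+2)h .
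\]
Thus (A) holds too. By Theorem \ref{keevash}, $G$ decomposes into $h$ copies of $H$, so it is covered by $rh$ blocks. Together with the blocks chosen earlier, we have covered $T(n,r)$ by $rh+a=b$ blocks. \qed

Take $F=T(n,r)$ and let $\K$ be this covering. Condition (i) holds because $F$ contains no $K_k$, and (ii) holds by construction. So $\gamma(G_{k,2})\le f(n,k)$ for large $n$, and part (a) of Theorem \ref{main} will follow from part (b).

\section{The lower bound}

We first show that the covering in Proposition \ref{cover} is optimal, even when arbitrary $k$-sets are allowed. The proof rounds a count to an integer in the manner of Sch\"onheim's bound \cite{Sch}, but it does so for each class instead of each point.

\begin{lem}\label{round}
If\/ $B$ sets of size\/ $k$ cover all edges of\/ $T(n,r)$, then\/ $B\ge b$.
\end{lem}

\pf Write $B=q^2-j$. By (\ref{theta}), it is enough to prove that $\theta(j)\le N$.

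Let $A_i$ be the sum of $|K\cap V_i|$ over the sets $K$ of the covering. A $k$-set with $a$ points in $V_i$ covers
\[
a(k-a)=2+(r-2)a-(a-1)(a-2)\le2+(r-2)a
\]
edges leaving $V_i$. Counting these edges gives
\[
(r-1)q^2+sq+\eps_i\big((r-2)q+s'\big)=n_i(n-n_i)\le2B+(r-2)A_i .
\]
Put $x_i=A_i-B-\eps_iq$. The last inequality and the identity $\sum A_i=(r+1)B$ become
\[
(r-2)x_i\ge rj-N+\eps_is',\qquad \sum_i x_i=N-j .
\]
Now write $j=2y+\eta$ with $\eta\in\{0,1\}$, and put $\rho=N-(r+2)y$ and $u_i=x_i-y$. The $u_i$ are integers, and
\begin{equation}\label{u}
(r-2)u_i\ge r\eta-\rho+\eps_is',\qquad \sum_i u_i=\rho-\eta .
\end{equation}

If $\eta=1$, we must show $\rho\ge r$. Otherwise (\ref{u}) gives $u_i\ge1$ for all $i$, so $\rho-1\ge r$, a contradiction.

If $\eta=0$, we must show $\rho\ge s'$. Otherwise $\rho<s'\le r-2$, and (\ref{u}) gives $u_i\ge0$ for all $i$ and $u_i\ge1$ for $i\le s$. So $\rho\ge s\ge s'$, again a contradiction. \qed

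Next we show that $F$ is $r$-partite for every small dominating set. We use a theorem of Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh.

\begin{thm}\label{super} {\rm\cite[Theorem 1.2]{BBCLMS}}
Let\/ $n,r,D$ be positive integers. If a graph\/ $F$ on\/ $n$ vertices cannot be made\/ $r$-partite by deleting fewer than\/ $D$ edges, then it contains at least
\[
\frac{n^{r-1}}{{\rm e}^{2r}\,r!}\left(e(F)+D-\Big(1-\frac1r\Big)\frac{n^2}2\right)
\]
copies of\/ $K_{r+1}$.
\end{thm}

\begin{lem}\label{partite}
There is an absolute constant\/ $C$ with the following property. If\/ $k\ge4$,\/ $n\ge Ck^2$, and\/ $E\cup\K$ is a dominating set with\/ $d+|\K|\le b$, then\/ $F$ is\/ $r$-partite.
\end{lem}

\pf All implied constants in this proof are absolute. Choose a partition $U_1,\ldots,U_r$ of $[n]$ minimizing the number $D$ of edges of $F$ inside the classes, and suppose that $D\ge1$. Call a pair {\it crossing} if it meets two classes.

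By Lemma \ref{arith} we have $b\le t/m+2$, so (\ref{size}) gives $|\K|\le\binom n2+2\le n^2$. By (i), $F$ has at most $n^2$ copies of $K_k$. Theorem \ref{super} and (\ref{tur}) therefore give
\begin{equation}\label{D1}
D\le d+\frac r8+{\rm e}^{2r}r!\,n^{3-r}\le d+\frac r8+6{\rm e}^6=d+O(r).
\end{equation}
Here we used $r!\le6r^{r-3}$ and $n\ge{\rm e}^2r$.

Every $k$-set has two points in the same class, so it contains at most $m$ crossing pairs. (This is the count used in \cite[Section 4]{BKLT}.) The $t-d-D$ crossing edges of $F$ are covered by $\K$, so
\[
t-d-D\le m|\K|\le m(b-d)\le t+2m-md .
\]
Thus $(m-1)d\le D+2m$. Combined with (\ref{D1}), this yields $(m-2)d\le2m+O(r)$. Since $m\ge5$ and $m\ge r$, the number $d$ is bounded above by an absolute constant. Using (\ref{D1}) again, we obtain
\begin{equation}\label{D2}
D=O(r),\qquad |d|=O(r).
\end{equation}

Put $x=n/r$, so that $x\ge Cr$. Let $M$ be the number of crossing pairs that are not edges of $F$. Counting the crossing edges once more,
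\[
t-d-D=\Big(1-\frac1r\Big)\frac{n^2}2-\frac12\sum_i(|U_i|-x)^2-M .
\]
By (\ref{tur}) and (\ref{D2}), both $M$ and $\sum(|U_i|-x)^2$ are $O(r)$. So if $C$ is large, every class contains at least $x-O(r)\ge0.9x$ points that are adjacent to all points of the other classes.

Take an edge of $F$ inside a class, and add one such point from each of the other $r-1$ classes. The result is a $K_k$ in $F$. By (i), (\ref{tur}) and (\ref{D2}),
\[
(0.9x)^{r-1}\le|\K|\le b-d\le\frac tm+O(r)\le\frac r{r+2}\,x^2+O(r).
\]
For $r=3$ this says $0.81x^2\le0.6x^2+O(1)$. For $r\ge4$ it implies $(0.9x)^3\le x^2+O(r)$. Both are false when $C$ is large. \qed

\noindent{\bf Proof of Theorem \ref{main}(b).} Let $E\cup\K$ be a dominating set of size at most $f(n,k)$, so that $d+|\K|\le b$. By Lemma \ref{partite}, $F$ is $r$-partite. Hence $d\ge0$, and each member of $\K$ contains at most $m$ edges of $F$. By (ii),
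\begin{equation}\label{last}
t-d\le m|\K|\le m(b-d).
\end{equation}
With Lemma \ref{arith} this gives $(m-1)d\le mb-t<2(m-1)$. So $d\in\{0,1\}$, which is the structural assertion.

It remains to show that $d+|\K|\ge b$. If $d=0$, then $F$ is a copy of $T(n,r)$, and $|\K|\ge b$ by Lemma \ref{round}. If $d=1$, then (\ref{last}) and Lemma \ref{arith} give $m|\K|\ge t-1>m(b-2)$, so $|\K|\ge b-1$. \qed

\section{The case of growing $k$}

In this section $n>k\ge3$ are arbitrary. Put
\[
c=\gamma(G_{k,2})-\binom n2+t,\qquad w=\min\{n-r,r\}\ge2 .
\]
By (\ref{size}), $c$ is the minimum of $d+|\K|$. We need a supersaturation estimate that is valid for all $n$ and $k$. Its proof uses the vertex deletion argument of Dirac \cite{Di}.

\begin{lem}\label{dirac}
A graph with\/ $n$ vertices and\/ $t+j$ edges,\/ $j\ge1$, has at least\/ $wj$ copies of\/ $K_k$.
\end{lem}

\pf It suffices to show that a graph with $t+1$ edges has an edge lying in at least $w$ copies of $K_k$. We can then find and delete such an edge $j$ times in succession.

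Suppose $n>2r$. The minimum degree of $T(n,r)$ is $\delta=t(n,r)-t(n-1,r)$. At least three of its vertices have degree $\delta$, and none has degree above $\delta+1$. Hence $2(t+1)<n(\delta+1)$, and our graph has a vertex of degree at most $\delta$. Deleting it leaves more than $t(n-1,r)$ edges. Repeating this step and discarding surplus edges, we reach a subgraph on $r+w$ vertices with $t(r+w,r)+1$ edges. If $n\le 2r$, the original graph already has this form.

This subgraph has exactly $w-1$ non-edges. If they are pairwise disjoint, take the $r-w+2\ge2$ vertices outside them together with one end of each. This gives $2^{w-1}\ge w$ copies of $K_k$ with a common edge. Otherwise some $w-2$ vertices meet all the non-edges. The other $r+2$ vertices form a clique, and each of its edges lies in $r\ge w$ copies of $K_k$. \qed

\begin{lem}\label{two}
For every prime\/ $p\ge n/r$,
\[
\Big(1-\frac1w\Big)\frac t{\binom k2}\le c\le p^2+6p .
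\]
\end{lem}

\pf Consider any dominating set. By (ii), $|\K|\ge(t-d)/\binom k2$. If $d\ge0$, this gives $d+|\K|\ge t/\binom k2$. If $d<0$, then $|\K|\ge-wd$ by (i) and Lemma \ref{dirac}, so
\[
d+|\K|\ge\Big(1-\frac1w\Big)|\K|\ge\Big(1-\frac1w\Big)\frac t{\binom k2}.
\]

For the upper bound it is enough to cover the edges of $T(n,r)$ by $p^2+6p$ sets of size at most $k$, since smaller sets can be enlarged. We use the standard covering by the lines of an affine plane. Choose $\phi:[n]\to\mathbb Z_p$ that is injective on each class $V_i$ of $T(n,r)$. For $\lambda,\mu\in\mathbb Z_p$, take the set
\[
\bigcup_{i=1}^r\{v\in V_i:\ \phi(v)\equiv\lambda i+\mu \pmod p\}.
\]
These $p^2$ sets have size at most $r$. They cover all pairs between $V_i$ and $V_j$ whenever $i\not\equiv j\pmod p$, so we are done if $r\le p$.

If $r>p$, then for each residue modulo $p$ the classes with indices in that residue class have at most $p\lceil r/p\rceil<2r$ points in total. Split these points into four parts of size at most $\lceil r/2\rceil$. The six unions of two parts have size at most $k$ and cover all pairs among these points. \qed

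\noindent{\bf Proof of Theorem \ref{grow}.} We have $w\ge2$ and $t\ge\lfloor n^2/4\rfloor$, and there is a prime $p$ with $n/r\le p\le2\lceil n/r\rceil$. So Lemma \ref{two} gives $c=\Theta(n^2/k^2)$.

Now let $n/k\to\infty$. By passing to subsequences, we may assume that $k$ is constant or that $k\to\infty$. In the first case the assertion is Theorem \ref{old}. In the second, $w=r\to\infty$ and $t=(1-o(1))n^2/2$, and the Prime Number Theorem lets us take $p=(1+o(1))n/r$. Both bounds in Lemma \ref{two} are then $(1+o(1))n^2/k^2$. \qed

\section{The case $\ell>2$}

Let $\alpha_{k,\ell}$ be the limiting minimum density of a family of $\ell$-sets having a member inside every $k$-set. Balogh, Katona, Linz and Tuza \cite{BKLT} proved that
\begin{equation}\label{conj}
\gamma(G_{k,\ell})\ge\left(\alpha_{k,\ell}+\frac{1-\alpha_{k,\ell}}{\binom k\ell-1}-o(1)\right)\binom n\ell ,
\end{equation}
and conjectured that this is always asymptotically tight. We have not been able to prove or disprove this for any $\ell>2$, where $\alpha_{k,\ell}$ itself is unknown.

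In Section 2 it was essential that blocks of different types could be mixed to match the numbers of pairs between the classes. This can fail for triples. For $k=7$, the candidate suggested in \cite{BKLT} consists of the triples inside three almost equal classes, and has density $1/9$. If $\alpha_{7,3}=1/9$, then attaining (\ref{conj}) with these triples would require $(4/153+o(1))\binom n3$ sets of size $7$. Since $11/405>4/153$, the next proposition shows that this cannot be done.

\begin{prop}
Split\/ $[n]$ into three almost equal classes. At least\/ $(11/405-o(1))\binom n3$ sets of size\/ $7$ are needed to cover all triples not contained in a class.
\end{prop}

\pf Give weight $3$ to the triples meeting exactly two classes and weight $2$ to those meeting all three. The total weight is $(3\cdot\frac23+2\cdot\frac29+o(1))\binom n3=(\frac{22}9+o(1))\binom n3$. A $7$-set meeting the classes in $a_1\ge a_2\ge a_3$ points contains weight
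\[
105-3\sum_i\binom{a_i}3-a_1a_2a_3 .
\]
This equals $90$ for $(3,2,2)$, $(3,3,1)$ and $(4,3,0)$. It equals $85$ for $(4,2,1)$, and it is at most $75$ if $a_1\ge5$. Dividing the total weight by $90$ gives the bound. \qed

This is not a counterexample to the conjecture, because another family of triples might attain (\ref{conj}).

\section{Remarks}

\hskip 6.1mm{\bf 1.}$\enspace$Kalinowski and Leck \cite{KL} showed that $G_{3,2}$ has a minimum dominating set that is independent, and suggested that this is no longer so for $k\ge4$. Theorem \ref{main} confirms this for large $n$. In a minimum dominating set $F$ is $(k-1)$-partite, so every member of the nonempty family $\K$ contains a member of $E$.

{\bf 2.}$\enspace$By Lemma \ref{arith}, $b$ is either $\lceil t/m\rceil$ or $\lceil t/m\rceil+1$, and for $k=4$ it is always the former. The second case does occur. If $k=5$ and $n\equiv12\pmod{24}$, then $t/m$ is an integer and $b=t/m+1$.

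{\bf 3.}$\enspace$Some restriction on $n$ is necessary in Theorem \ref{main}. For $n=k+1$ we have $f(n,k)=4$, but the three sets $\{1,2\}$, $[n]-\{1\}$ and $[n]-\{2\}$ dominate $G_{k,2}$. We obtain no explicit value of $n_0(k)$, since our proof relies on Theorem \ref{keevash}. By part (b), the formula holds for every $n\ge Ck^2$ for which $T(n,k-1)$ can be covered by $b$ sets of size $k$.

\begin{thebibliography}{99}

\bibitem{BKT} L. Badakhshian, G.O.H. Katona and Zs. Tuza, The domination number of the graph defined by two levels of the $n$-cube, {\it Discrete Appl. Math.} {\bf 266} (2019), 30--37.

\bibitem{BBCLMS} J. Balogh, N. Bushaw, M. Collares, H. Liu, R. Morris and M. Sharifzadeh, The typical structure of graphs with no large cliques, {\it Combinatorica} {\bf 37} (2017), 617--632; arXiv:1406.6961.

\bibitem{BKLT} J. Balogh, G.O.H. Katona, W. Linz and Zs. Tuza, The domination number of the graph defined by two levels of the $n$-cube, II, {\it European J. Combin.} {\bf 91} (2021), 103201.

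\bibitem{CY} Y. Caro and R. Yuster, Covering graphs: the covering problem solved, {\it J. Combin. Theory Ser. A} {\bf 83} (1998), 273--282.

\bibitem{Di} G.A. Dirac, Extensions of Tur\'an's theorem on graphs, {\it Acta Math. Acad. Sci. Hungar.} {\bf 14} (1963), 417--422.

\bibitem{GHKLR} M. Gr\"uttm\"uller, S. Hartmann, T. Kalinowski, U. Leck and I.T. Roberts, Maximal flat antichains of minimum weight, {\it Electron. J. Combin.} {\bf 16} (2009), R69.

\bibitem{KL} T. Kalinowski and U. Leck, Independent domination in the graph defined by two consecutive levels of the $n$-cube, arXiv:2311.05327.

\bibitem{K1} P. Keevash, The existence of designs II, arXiv:1802.05900.

\bibitem{K2} P. Keevash, Coloured and directed designs, in: {\it Building Bridges II}, Bolyai Soc. Math. Stud. {\bf 28}, Springer, 2019; arXiv:1807.05770.

\bibitem{Sch} J. Sch\"onheim, On coverings, {\it Pacific J. Math.} {\bf 14} (1964), 1405--1411.

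\end{thebibliography}

\end{document}
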